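\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Emin}{\mathbf{E}_{\mathrm{min}}}
\newcommand{\Emax}{\mathbf{E}_{\mathrm{max}}}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[Airy phases and band edges]{The band edges of the periodic Airy-Schr\"odinger operator through the Airy phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boumaza and Lafitte counted the spectral bands of the periodic Airy-Schr\"odinger operator which lie in the range of its potential, bounded the widths of these bands and of the gaps between them, and found their semiclassical behaviour. We give a short proof of all six of their main theorems. Written with the phases of the Airy functions, each edge in the range of the potential solves one scalar equation in which the index of the band appears explicitly. The counting then follows from the intermediate value theorem, and the semiclassical estimates from the mean value theorem. The same argument improves the constants and gives estimates which are uniform in the index of the band.
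\end{abstract}

\maketitle

\section{The model and its rescaling}\label{sec_model}

\noindent For a periodic potential with regular wells, the semiclassical widths of the low spectral bands were computed by Harrell \cite{H}. Boumaza and Lafitte \cite{BL} treated the triangular potential, which has a corner at each extremum, and described all the bands below its maximum. The purpose of this article is to simplify their proof.

\subsection{The operator} Given positive constants $\hbar$, $m$, $L_0$ and $V_0$, let $V$ be the function of period $2L_0$ equal to $V_0(|x|/L_0-1)$ for $|x|\leq L_0$. The \emph{periodic Airy-Schr\"odinger operator} is
\[
H=-\frac{\hbar^2}{2m}\frac{\dd^2}{\dd x^2}+V,
\]
with domain $\mathsf{H}^2(\R)$. Its spectrum consists of the bands $[E_{\mathrm{min}}^p,E_{\mathrm{max}}^p]$, $p\geq0$. The gap of index $p$ is $(E_{\mathrm{max}}^p,E_{\mathrm{min}}^{p+1})$, and it is called open if it is not empty.

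\subsection{The semiclassical parameter} As in \cite{BL}, we put
\[
\hh=\frac{\hbar}{L_0(2mV_0)^{\frac12}},\qquad \cc=\hh^{-\frac23},\qquad \mathbf{E}=\frac{\cc E}{V_0}.
\]
The range of $V$ corresponds to $\mathbf{E}\in[-\cc,0]$. With $y=\cc x/L_0$ and $\lambda=\mathbf{E}+\cc$, the equation $H\psi=E\psi$ reads, on one period,
\begin{equation}\label{eq_rescaled}
-\psi''+|y|\psi=\lambda\psi,\qquad -\cc\leq y\leq\cc .
\end{equation}

\noindent\textbf{Notation.} From now on, bands and gaps are the rescaled ones. We write $\lambda_p^-=\cc+\Emin^p$ and $\lambda_p^+=\cc+\Emax^p$ for the shifted edges, $\delta_p=\lambda_p^+-\lambda_p^-$ for the width of a band and $\gamma_p=\lambda_{p+1}^--\lambda_p^+$ for the width of a gap.
\vskip 2mm

\noindent In \cite{BL}, the edges are found among the roots of four equations between quotients of solutions of the Airy equation. Sorting these roots requires Bessel expansions with remainders, tables of signs and a Sturm-Picone argument, and estimating them requires a long bootstrap. The later article \cite{BL2} builds on this description, and we know of no other proof of it.

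\noindent We replace the quotients by continuous phases. A quotient determines a phase only modulo $\pi$, and the missing multiple of $\pi$ is precisely what labels the edge. The tools are classical. The Airy phases are those of \cite[\S9.8]{DLMF}, and quantization by an exact phase goes back to Milne \cite{Mi}. Phase conditions for band edges appear in \cite{Th} and, in the WKB approximation, in \cite{SS}. For Bessel functions, phases are used in \cite{Ho} to label the roots of cross-products, and in \cite{FLPS} to enclose zeroes. What we add is the use of these ideas for $H$, in Lemma \ref{lem_phase} and Proposition \ref{prop_edges}. No result of \cite{BL} is used in the proofs.

\section{Notations and main results}\label{sec_results}

\subsection{The canonical solutions and their zeroes} We denote by $u$ and $v$ the solutions of $w''=xw$ with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$, and we set $\alpha=-Ai(0)/Ai'(0)$.
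\vskip 2mm

\noindent\textbf{Notation.} Listed in decreasing order for $j=0,1,\ldots$,
\begin{enumerate}
\item the negative zeroes of $Ai'$, $v'$ and $u$ are $-\fa_{2j}$, $-c_{2j}$ and $-\tilde c_{2j}$ respectively;
\item the negative zeroes of $Ai$, $v$ and $u'$ are $-\fa_{2j+1}$, $-c_{2j+1}$ and $-\tilde c_{2j+1}$ respectively.
\end{enumerate}
We also set $\tilde c_{-1}=0$. We shall see in Lemma \ref{lem_zeroes} that $\tilde c_{p-1}<\fa_p<c_p<\tilde c_p$. For $\cc\geq c_0$, let $k_0$ be the integer such that $c_{k_0}\leq\cc<c_{k_0+1}$. The integer part of $x$ is written $[x]$.

\subsection{The first spectral band} The following statement gathers Theorems 1, 2(1) and 3 of \cite{BL}.

\begin{theo}\label{thm_first}
\begin{enumerate}
\item If $\cc\leq c_0$, no gap meets $[-\cc,0]$. If $\cc>c_0$, the gap of index $0$ does.
\item For all $\cc>0$, $-\cc<\Emin^0<\min\left(-\frac{\cc}{2},-\cc+\fa_0\right)$.
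\item As $\hh\to+\infty$, one has $\Emax^0\to+\infty$ and
\[
\hh^{\frac23}\Emin^0=-\frac12-\frac{1}{120\hh^2}+\OO(\hh^{-4}).
\]
\end{enumerate}
\end{theo}

\subsection{The bands and the gaps in the range of $V$} We next count the bands and bound the widths.

\begin{theo}\label{thm_count}
Let $\cc\geq c_0$.
\begin{enumerate}
\item The integer $k_0$ equals $\left[\frac{4}{3\pi\hh}\right]$ or $\left[\frac{4}{3\pi\hh}\right]-1$. The bands contained in $[-\cc,0]$ are exactly those of index $p\leq k_0$, and the gaps of index $p\leq k_0$ are open.
\item For $1\leq p\leq k_0$,
\begin{equation}\label{eq_bands}
0<\delta_p<\left(\frac{\pi}{3}+\frac{1}{3\pi p}\right)\left(\frac{4}{3\pi p}\right)^{\frac13},
\end{equation}
and for $1\leq p\leq k_0-1$,
\begin{equation}\label{eq_gaps}
\frac{\pi^{\frac23}}{9(p+1)^{\frac13}}<\gamma_p<\frac{2\pi}{3}\left(\frac{4}{3\pi p}\right)^{\frac13}.
\end{equation}
\end{enumerate}
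\end{theo}

\noindent\textbf{Remark.} This implies \cite[Theorem 4]{BL}. The upper bounds given there for $p\geq2$ are
\[
\left(\frac{\pi}{3}+\frac{7}{3\pi}\frac{p+\frac13}{p(p+\frac23)}\right)\left(\frac{3}{\pi p}\right)^{\frac13}
\quad\mbox{and}\quad
\left(\pi+\frac{7}{3\pi}\frac{p}{p^2-1}\right)\left(\frac{3}{\pi(p-1)}\right)^{\frac13},
\]
which exceed ours factor by factor. The lower bound given there for $\gamma_p$ is ours multiplied by $3^{\frac13}(y^{\frac32}+1)/(y^2+y+1)$, where $y=(7/6)^{\frac23}$. Since $y^2+y\geq2y^{\frac32}$ and $y\geq1$, this factor is at most $\frac23\cdot3^{\frac13}<1$.

\subsection{The semiclassical regime} We set
\[
\varepsilon_p=\ex^{-\frac43\hh^{-1}+2\fa_p\hh^{-\frac13}},\qquad
\kappa_p=\begin{cases}\alpha\sqrt3\,u'(-\fa_p)^2/\fa_p&\mbox{for $p$ even},\\ \alpha\sqrt3\,u(-\fa_p)^2&\mbox{for $p$ odd}.\end{cases}
\]
The constant in $\OO$ is absolute, unless subscripts indicate what it depends on.

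\begin{theo}\label{thm_semi}
Let $p\geq0$.
\begin{enumerate}
\item For every $\cc\geq c_p$, with $t=\cc-\fa_p$,
\begin{equation}\label{eq_uniform}
\lambda_p^\pm=\fa_p\pm\kappa_p\exp\left(-\tfrac43t^{\frac32}+\OO\big((1+t)^{-\frac32}\big)\right).
\end{equation}
\item For every $\hh_0>0$ and every $\hh\in(0,\hh_0]$,
\begin{equation}\label{eq_fixed}
\lambda_p^\pm=\fa_p\pm\kappa_p\varepsilon_p\big(1+\OO_{p,\hh_0}(\hh^{\frac13})\big),\qquad
\delta_p=2\kappa_p\varepsilon_p\big(1+\OO_{p,\hh_0}(\hh^{\frac13})\big).
\end{equation}
In particular, $[\lambda_p^-,\lambda_p^+]$ shrinks to $\{\fa_p\}$ as $\hh\to0$.
\item For every $\cc\geq c_p$, $\gamma_p=\fa_{p+1}-\fa_p+\OO(\varepsilon_{p+1})$.
\end{enumerate}
\end{theo}

\noindent As $\hh_0$ is arbitrary, point (2) contains Theorems 2(2) and 5 of \cite{BL}, for all the values of $p$ and $\hh$ allowed there. The constant in (\ref{eq_fixed}) has to depend on $p$: by (\ref{eq_next}) below, it is at least $\fa_p^2/2$. Thus \cite[Theorem 5(3)]{BL} must be read with a constant depending on $p$, and (\ref{eq_uniform}) is its uniform counterpart. Point (3) contains both parts of \cite[Theorem 6]{BL}, because each of the conditions $\cc>\fa_{p+1}$ and $p\leq\left[\frac{4}{3\pi\hh}\right]-1$ implies $\cc\geq c_p$.

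\begin{cor}\label{cor_density}
There is an absolute constant $C$ such that, for $\cc\geq c_0$ and $0\leq p\leq k_0$,
\[
C^{-1}\leq\delta_p\,\fa_p^{\frac12}\,\ex^{\frac43(\cc-\fa_p)^{\frac32}}\leq C
\qquad\mbox{and}\qquad \sum_{q=0}^{k_0}\delta_q\leq C.
\]
\end{cor}

\noindent\textbf{Remark.} The first estimate provides the exponential lower bound asked for after \cite[Theorem 4]{BL}. The second one shows that $\cc^{-1}\sum_{q\leq k_0}\delta_q$ tends to $0$ as $\cc\to+\infty$. Hence the limit $D_V$ of \cite[Corollary 1]{BL} exists and satisfies the upper bound stated there, but the inequality $D_V>0$ must be replaced by $D_V=0$.

\subsection{Outline of the paper} Section \ref{sec_band} reduces the edges to Dirichlet and Neumann eigenvalues. Section \ref{sec_phases} introduces the phases and locates the numbers $\fa_p$, $c_p$ and $\tilde c_p$. The equation of the edges is derived in Section \ref{sec_edges}. Theorems \ref{thm_first}, \ref{thm_count} and \ref{thm_semi} are deduced from it in Sections \ref{sec_first}, \ref{sec_count} and \ref{sec_semi}.

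\section{The band edges as Dirichlet and Neumann eigenvalues}\label{sec_band}

\noindent Let $\mu_0<\mu_1<\cdots$ and $\nu_0<\nu_1<\cdots$ be the eigenvalues of (\ref{eq_rescaled}) with Dirichlet and with Neumann conditions at $\pm\cc$. Besides the min-max principle, we use two general theorems. By Sturm's oscillation theorem \cite[Chapter 8, Theorem 2.1]{CL}, an eigenfunction for $\mu_p$ or $\nu_p$ has exactly $p$ zeroes in $(-\cc,\cc)$. By Floquet theory \cite[Theorem XIII.90]{RS4}, the sequence $\lambda_0^-,\lambda_0^+,\lambda_1^-,\ldots$ lists the periodic and antiperiodic eigenvalues of (\ref{eq_rescaled}) in nondecreasing order, with multiplicity.

\noindent These four boundary problems split into even and odd parts. For even functions, the periodic condition is the Neumann one and the antiperiodic condition is the Dirichlet one. For odd functions it is the reverse. So the edges are the $\mu_p$ and the $\nu_p$ taken together. The Dirichlet form domain has codimension $2$ in the Neumann one, so that $\nu_p\leq\mu_p\leq\nu_{p+2}$ by min-max. Therefore
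\begin{equation}\label{eq_DN}
\lambda_0^-=\nu_0,\qquad\lambda_p^+=\min(\mu_p,\nu_{p+1}),\qquad\lambda_{p+1}^-=\max(\mu_p,\nu_{p+1}).
\end{equation}
Since $0\leq|y|\leq\cc$, min-max also gives $0\leq\nu_0\leq\cc$ and
\begin{equation}\label{eq_free}
\mu_p,\ \nu_{p+1}\ \in\ \left(\frac{(p+1)\pi}{2\cc}\right)^2+[0,\cc].
\end{equation}
Finally, $\cc^2(\mu_p-\cc)$ and $\cc^2(\nu_p-\cc)$ are the Dirichlet and Neumann eigenvalues of $-\frac{\dd^2}{\dd z^2}-\cc^3(1-|z|)$ on $[-1,1]$. By min-max once more,
\begin{equation}\label{eq_mono}
\cc^2(\mu_p-\cc)\ \mbox{ and }\ \cc^2(\nu_p-\cc)\ \mbox{ are strictly decreasing functions of }\cc .
\end{equation}

\section{The Airy phases and the zeroes of the canonical solutions}\label{sec_phases}

\subsection{The phases} We take the following standard facts from \cite[\S\S9.2, 9.6, 9.7 and (9.11.4)]{DLMF}. One has $Ai\,Bi'-Ai'Bi=\frac1\pi$, $Bi(0)=\sqrt3Ai(0)$ and $Bi'(0)=-\sqrt3Ai'(0)$. The functions $Ai$, $-Ai'$, $Bi$ and $Bi'$ are positive on $[0,+\infty)$. As $x\to+\infty$, both $Ai/Bi$ and $-Ai'/Bi'$ have the form $\frac12\exp(-\frac43x^{\frac32})(1+\OO(x^{-\frac32}))$. Lastly,
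\begin{equation}\label{eq_integral}
\forall x\in\R,\quad Ai(x)^2+Bi(x)^2=\pi^{-\frac32}\int_0^{+\infty}r^{-\frac12}\,\ex^{xr-r^3/12}\,\dd r .
\end{equation}

\noindent Define positive moduli $M$, $N$ and continuous phases $\theta$, $\varphi$ on $\R$ by
\[
Bi+\ii Ai=M\ex^{\ii\theta},\qquad Bi'+\ii Ai'=N\ex^{\ii\varphi},\qquad\theta(0)=\tfrac\pi6,\qquad\varphi(0)=-\tfrac\pi6 .
\]
The Wronskian and the Airy equation give
\begin{equation}\label{eq_identities}
\theta'=-\frac{1}{\pi M^2},\qquad\varphi'=\frac{x}{\pi N^2},\qquad\pi MN\ex^{\ii(\theta-\varphi)}=\pi MM'+\ii .
\end{equation}
The last identity shows that $\pi MN\geq1$ and, by continuity from $x=0$, that
\begin{equation}\label{eq_difference}
\theta-\varphi=\tfrac\pi2-\arctan(\pi MM')\in(0,\pi).
\end{equation}

\noindent On the positive half-line we put $\beta_+=\theta=\arctan(Ai/Bi)$ and $\beta_-=-\varphi=\arctan(-Ai'/Bi')$. Both functions decrease strictly from $\frac\pi6$ to $0$, and
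\begin{equation}\label{eq_beta}
\forall t\geq0,\quad\ln(2\beta_\pm(t))=-\tfrac43t^{\frac32}+\OO\big((1+t)^{-\frac32}\big).
\end{equation}
To describe the negative half-line we put, for $s\geq0$ and $j\geq0$,
\[
\Phi_{2j}(s)=\varphi(-s)-j\pi,\qquad\Phi_{2j+1}(s)=\theta(-s)-(j+1)\pi .
\]
By (\ref{eq_identities}), each $\Phi_p$ is strictly increasing. Moreover $\Phi_p(0)\leq-\frac\pi6$, with equality only for $p=0$. We define a remainder $g_p$ by
\begin{equation}\label{eq_def_g}
\Phi_p(s)=\zeta(s)-\ell_p+g_p(s),\qquad\mbox{where }\ \zeta(s)=\tfrac23s^{\frac32}\ \mbox{ and }\ \ell_p=(p+1)\tfrac\pi2 .
\end{equation}
It depends only on the parity of $p$. All the explicit bounds of Theorem \ref{thm_count} come from the next lemma.

\begin{lem}\label{lem_phase}
For all $p,q\geq0$ and all $s,s'\geq s_0>0$,
\[
\frac\pi6<g_p(s)<\frac\pi3\qquad\mbox{and}\qquad|g_p(s)-g_q(s')|<\frac{1}{6\zeta(s_0)}.
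\]
\end{lem}

\begin{proof}
Dropping the factor $\ex^{-r^3/12}$ in (\ref{eq_integral}) and in its derivative, we get at $x=-s<0$
\begin{equation}\label{eq_modulus}
\pi M^2<s^{-\frac12},\qquad0<\pi MM'<\tfrac14s^{-\frac32}=\frac{1}{6\zeta(s)}.
\end{equation}
With (\ref{eq_identities}) and $\pi MN\geq1$, it follows that
\[
g_1'(s)=\frac{1}{\pi M^2}-\sqrt s>0,\qquad g_0'(s)=\frac{s}{\pi N^2}-\sqrt s\leq\pi M^2s-\sqrt s<0 .
\]
So $g_1$ increases from $g_1(0)=\frac\pi6$ and $g_0$ decreases from $g_0(0)=\frac\pi3$. By (\ref{eq_difference}) and (\ref{eq_modulus}), $g_0(s)-g_1(s)=\arctan(\pi MM')$ lies in $\big(0,\frac{1}{6\zeta(s)}\big)$. Thus the intervals $[g_1(s),g_0(s)]$ are nested, contained in $(\frac\pi6,\frac\pi3)$, and shorter than $\frac{1}{6\zeta(s)}$.
\end{proof}

\subsection{Localization and ordering of the zeroes} For $\beta\in\R$, the solution $w_\beta=Ai\cos\beta-Bi\sin\beta$ of the Airy equation satisfies
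\begin{equation}\label{eq_w}
w_\beta=M\sin(\theta-\beta),\qquad w_\beta'=N\sin(\varphi-\beta).
\end{equation}

\begin{lem}\label{lem_zeroes}
For every $p\geq0$,
\begin{gather}
\Phi_p(\tilde c_{p-1})=-\tfrac\pi6,\qquad\Phi_p(\fa_p)=0,\qquad\Phi_p(c_p)=\tfrac\pi6,\label{eq_levels}\\
\ell_p-\tfrac\pi3<\zeta(\fa_p)<\ell_p-\tfrac\pi6<\zeta(c_p)<\ell_p<\zeta(\tilde c_p)<\ell_p+\tfrac\pi6 .\label{eq_loc}
\end{gather}
In particular, $\tilde c_{p-1}<\fa_p<c_p<\tilde c_p$.
\end{lem}

\begin{proof}
We have $w_0=Ai$, and (\ref{eq_w}) at $x=0$ shows that $w_{\pi/6}$ and $w_{-\pi/6}$ are nonzero multiples of $v$ and $u$. Let $|\beta|\leq\frac\pi6$ and $s>0$. Then $\theta(-s)-\beta>0$ and $\varphi(-s)-\beta>-\pi$. By (\ref{eq_w}), $-s$ is a zero of $w_\beta$ (respectively of $w_\beta'$) if and only if $\Phi_p(s)=\beta$ for an odd (respectively even) integer $p\geq0$. Since $\Phi_p$ increases to $+\infty$, each of these equations has exactly one root in $[0,+\infty)$. The root is $0$ only for $p=0$ and $\beta=-\frac\pi6$, and it increases when $p$ is replaced by $p+2$. This proves (\ref{eq_levels}). By (\ref{eq_def_g}),
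\begin{equation}\label{eq_zeta}
\begin{gathered}
\zeta(\fa_p)=\ell_p-g_p(\fa_p),\qquad\zeta(c_p)=\ell_p+\tfrac\pi6-g_p(c_p),\\
\zeta(\tilde c_p)=\ell_p+\tfrac\pi3-g_{p+1}(\tilde c_p),
\end{gathered}
\end{equation}
and (\ref{eq_loc}) follows from Lemma \ref{lem_phase}.
\end{proof}

\section{The equation of the band edges}\label{sec_edges}

\noindent We show that an edge $\lambda_p^\pm$ which lies in $[0,\cc]$ is the root of
\begin{equation}\label{eq_edge}
\Phi_p(\lambda)=\pm\beta_\pm(\cc-\lambda),\qquad0<\lambda\leq\cc .
\end{equation}
The left side describes the well and the right side the barrier.

\begin{prop}\label{prop_edges}
Let $p\geq0$ and $\cc>0$.
\begin{enumerate}
\item If $\cc\geq c_p$, then $\lambda_p^+$ solves (\ref{eq_edge}) with the upper sign, $\fa_p<\lambda_p^+\leq c_p$ and $\gamma_p>0$. Otherwise $\lambda_p^+>\cc$.
\item If $\cc\geq\tilde c_{p-1}$, then $\lambda_p^-$ solves (\ref{eq_edge}) with the lower sign and $\tilde c_{p-1}\leq\lambda_p^-<\fa_p$. Otherwise $\lambda_p^->\cc$.
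\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a root of (\ref{eq_edge}) equals $\mu_p$ for the upper sign and $\nu_p$ for the lower sign.} Let $\lambda$ be a root, $t=\cc-\lambda$ and $\beta=\Phi_p(\lambda)$. Thus $\beta=\theta(t)$ for the upper sign and $\beta=\varphi(t)$ for the lower sign. The function $\psi(y)=w_\beta(y-\lambda)$ solves (\ref{eq_rescaled}) on $[0,\cc]$. By (\ref{eq_w}), it satisfies $\psi(\cc)=0$ in the first case and $\psi'(\cc)=0$ in the second. Its zeroes are the points where the strictly decreasing function $\theta(y-\lambda)-\beta$ is a multiple of $\pi$. At $y=\cc$, this function lies in $[0,\pi)$ by (\ref{eq_difference}).

\noindent If $p=2j+1$, then $\theta(-\lambda)-\beta=(j+1)\pi$, so that $\psi(0)=0$. If $p=2j$, then $\varphi(-\lambda)-\beta=j\pi$, so that $\psi'(0)=0$ and, by (\ref{eq_difference}), $\theta(-\lambda)-\beta\in(j\pi,(j+1)\pi)$. In both cases $\psi$ has $j$ zeroes in $(0,\cc)$. Extended to $[-\cc,\cc]$ with the parity of $p$, it is a Dirichlet or Neumann eigenfunction with $p$ interior zeroes. Sturm's theorem gives the claim.
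\vskip 2mm

\noindent\emph{Step 2: existence of a root.} Put $b_+=c_p$ and $b_-=\tilde c_{p-1}$. The continuous function $\Phi_p(\lambda)\mp\beta_\pm(\cc-\lambda)$ is negative at $\lambda=0$, because $\Phi_p(0)\leq-\frac\pi6$ and $0<\beta_\pm(\cc)<\frac\pi6$. At $\lambda=\cc$ it equals $\Phi_p(\cc)-\Phi_p(b_\pm)$, by (\ref{eq_levels}). So (\ref{eq_edge}) has a root whenever $\cc\geq b_\pm$. Since $0<\beta_\pm\leq\frac\pi6$, (\ref{eq_levels}) places this root in $(\fa_p,c_p]$ for the upper sign and in $[\tilde c_{p-1},\fa_p)$ for the lower sign. When $\cc=b_\pm$, the root is $\cc$ itself. By Step 1 and (\ref{eq_mono}), it follows that $\mu_p>\cc$ for $\cc<c_p$, and $\nu_p>\cc$ for $\cc<\tilde c_{p-1}$.
\vskip 2mm

\noindent\emph{Step 3: identification of the edges.} We use (\ref{eq_DN}), which gives first $\lambda_0^-=\nu_0$. If $\cc<c_p$, then $\cc<\tilde c_p$ as well, so $\mu_p$ and $\nu_{p+1}$ exceed $\cc$, and so do $\lambda_p^+$ and $\lambda_{p+1}^-$. If $\cc\geq c_p$, then $\mu_p\leq c_p$, whereas either $\nu_{p+1}>\cc\geq c_p$ or $\nu_{p+1}\geq\tilde c_p>c_p$. Hence $\lambda_p^+=\mu_p<\nu_{p+1}=\lambda_{p+1}^-$, and Steps 1 and 2 give all the assertions.
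\end{proof}

\noindent\textbf{Remark.} By Step 2, $\Emax^p=0$ exactly when $\cc=c_p$, and $\Emin^{p+1}=0$ exactly when $\cc=\tilde c_p$. This is \cite[Proposition 1]{BL}.

\section{The first spectral band}\label{sec_first}

\begin{proof}[Proof of Theorem \ref{thm_first}]
\textbf{(1)} We apply Proposition \ref{prop_edges} and the remark above. If $\cc\leq c_0$, then $\lambda_0^+\geq\cc$. If $\cc>c_0$, then $0<\lambda_0^+<\cc$ and $\gamma_0>0$.
\vskip 2mm

\noindent\textbf{(2)} Since $\tilde c_{-1}=0$, Proposition \ref{prop_edges} gives $0<\lambda_0^-<\fa_0$ for all $\cc>0$. The Neumann ground state $\psi$ is even and does not vanish, so $R=\psi'/\psi$ satisfies
\begin{equation}\label{eq_riccati}
R'=y-\lambda_0^--R^2\ \mbox{ on }[0,\cc],\qquad R(0)=R(\cc)=0 .
\end{equation}
In particular $R$ is not identically zero, and an integration yields
\begin{equation}\label{eq_mean}
\lambda_0^-=\frac{\cc}{2}-\frac1{\cc}\int_0^{\cc}R^2\,\dd y<\frac{\cc}{2}.
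\end{equation}

\noindent\textbf{(3)} Here $\cc\to0$. By (\ref{eq_DN}) and (\ref{eq_free}), $\Emax^0\geq(\frac{\pi}{2\cc})^2-\cc\to+\infty$. Next, $R'\leq\cc$ and $R(0)=R(\cc)=0$ imply $|R|\leq\cc^2$. So $\lambda_0^-=\frac{\cc}{2}+\OO(\cc^4)$ by (\ref{eq_mean}), and $R=\frac12y(y-\cc)+\OO(\cc^5)$ by (\ref{eq_riccati}). Returning to (\ref{eq_mean}), we find $\lambda_0^-=\frac{\cc}{2}-\frac{\cc^4}{120}+\OO(\cc^7)$. This is the claim, since $\hh^{\frac23}\Emin^0=\lambda_0^-/\cc-1$ and $\cc^3=\hh^{-2}$.
\end{proof}

\section{Counting the bands in the range of $V$}\label{sec_count}

\begin{proof}[Proof of Theorem \ref{thm_count}]
\textbf{(1)} By (\ref{eq_loc}), the number $\frac{4}{3\pi\hh}=\frac2\pi\zeta(\cc)$ lies in $(k_0,k_0+2)$. The other assertions are contained in Proposition \ref{prop_edges}.
\vskip 2mm

\noindent\textbf{(2)} In the stated ranges of $p$, Proposition \ref{prop_edges} gives
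\[
0<\delta_p\leq c_p-\tilde c_{p-1},\qquad\tilde c_p-c_p\leq\gamma_p<\fa_{p+1}-\fa_p .
\]
By (\ref{eq_loc}), $\zeta(\tilde c_{p-1})>\frac{p\pi}{2}$ and $\zeta(c_p)>\frac\pi3$. Hence (\ref{eq_zeta}) and Lemma \ref{lem_phase} yield
\begin{gather*}
\zeta(c_p)-\zeta(\tilde c_{p-1})<\frac\pi3+\frac{1}{3\pi p},\qquad\zeta(\fa_{p+1})-\zeta(\fa_p)<\frac{2\pi}{3},\\
\zeta(\tilde c_p)-\zeta(c_p)>\frac\pi6-\frac{1}{2\pi}>\frac\pi9,
\end{gather*}
where the last inequality is $\pi^2>9$. By (\ref{eq_loc}) again, the derivative $\zeta'=(\frac32\zeta)^{\frac13}$ is larger than $(\frac{3\pi p}{4})^{\frac13}$ on $[\tilde c_{p-1},+\infty)$ and smaller than $(\pi(p+1))^{\frac13}$ on $[0,\tilde c_p]$. The mean value theorem gives (\ref{eq_bands}) and (\ref{eq_gaps}).
\end{proof}

\section{Bands and gaps in the semiclassical regime}\label{sec_semi}

\noindent We need two facts about the slope of $\Phi_p$. The first one is
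\begin{equation}\label{eq_kappa}
2\kappa_p\,\Phi_p'(\fa_p)=1 .
\end{equation}
Indeed $u=\pi(Bi'(0)Ai-Ai'(0)Bi)$, and the Wronskian at $0$ gives $2\sqrt3\pi\alpha Ai'(0)^2=1$. So $2\sqrt3\alpha u^2=\pi M^2$ at the zeroes of $Ai$ and $2\sqrt3\alpha(u')^2=\pi N^2$ at the zeroes of $Ai'$. Now (\ref{eq_kappa}) follows from (\ref{eq_identities}).

\noindent The second one is that, for each $s_*>0$, there is $C$ such that
\begin{equation}\label{eq_slope}
\forall p\geq0,\ \forall s\geq s_*,\quad C^{-1}\sqrt s\leq\Phi_p'(s)\leq C\sqrt s\quad\mbox{and}\quad|(\ln\Phi_p')'(s)|\leq C .
\end{equation}
There are only two functions $\Phi_p'$, namely $1/(\pi M^2)$ and $s/(\pi N^2)$ taken at $x=-s$. They are smooth and positive for $s>0$, so it suffices to let $s\to+\infty$. Then $\pi M^2\sim s^{-\frac12}$ by dominated convergence in (\ref{eq_integral}), and $\pi MN\to1$ by (\ref{eq_identities}) and (\ref{eq_modulus}). Hence $\pi N^2\sim s^{\frac12}$ and $\Phi_p'\sim\sqrt s$. Since $NN'=xMM'$, (\ref{eq_modulus}) also shows that $M'/M$ and $N'/N$ are $\OO(1/s)$. This proves (\ref{eq_slope}).

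\begin{proof}[Proof of Theorem \ref{thm_semi}]
\textbf{(1)} Since $\cc\geq c_0$, Proposition \ref{prop_edges} gives $\Phi_0(\lambda_0^-)\geq-\beta_-(c_0-\fa_0)>\Phi_0(0)$. So all the edges exceed an absolute constant $s_*>0$, and (\ref{eq_slope}) applies. Write $\lambda_p^\pm=\fa_p\pm d$, where $d>0$ and $t\mp d\geq0$. Since $\Phi_p(\fa_p)=0$, the mean value theorem turns (\ref{eq_edge}) into
\begin{equation}\label{eq_mvt}
d\,\Phi_p'(\xi)=\beta_\pm(t\mp d),
\end{equation}
for some $\xi$ between $\fa_p$ and $\lambda_p^\pm$. As $\beta_\pm\leq\frac\pi6$, we get $d=\OO(1)$. As $\beta_\pm(r)=\OO(\ex^{-r})$ for $r\geq0$, we then get $d=\OO(\ex^{-t})$. We now take logarithms in (\ref{eq_mvt}) and use (\ref{eq_beta}), (\ref{eq_kappa}) and (\ref{eq_slope}):
\begin{align*}
\ln d&=\ln\kappa_p+\OO(d)-\tfrac43(t\mp d)^{\frac32}+\OO\big((1+t\mp d)^{-\frac32}\big)\\
&=\ln\kappa_p-\tfrac43t^{\frac32}+\OO\big((1+t)^{-\frac32}\big).
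\end{align*}
The second line uses $|(t\mp d)^{\frac32}-t^{\frac32}|\leq\frac32d\sqrt{t+d}$ and $1+t\leq(1+d)(1+t\mp d)$. This is (\ref{eq_uniform}).
\vskip 2mm

\noindent\textbf{(2)} Fix $p$. As $\hh\to0$,
\[
\tfrac43\big(\hh^{-\frac23}-\fa_p\big)^{\frac32}=\tfrac43\hh^{-1}-2\fa_p\hh^{-\frac13}+\tfrac12\fa_p^2\hh^{\frac13}+\OO_p(\hh).
\]
By (\ref{eq_uniform}), there is $\hh_1>0$, depending on $p$, such that for $\hh\leq\hh_1$
\begin{equation}\label{eq_next}
\lambda_p^\pm=\fa_p\pm\kappa_p\varepsilon_p\left(1-\tfrac12\fa_p^2\hh^{\frac13}+\OO_p(\hh^{\frac23})\right).
\end{equation}
This gives (\ref{eq_fixed}) on $(0,\hh_1]$. For $\hh_1\leq\hh\leq\hh_0$, the edges are bounded by (\ref{eq_DN}) and (\ref{eq_free}), while $\kappa_p\varepsilon_p\hh^{\frac13}$ has a positive lower bound. So (\ref{eq_fixed}) holds there too, with a larger constant.
\vskip 2mm

\noindent\textbf{(3)} Suppose first that $\cc\geq c_{p+1}$. The $\kappa_p$ are bounded by (\ref{eq_kappa}) and (\ref{eq_slope}), so (\ref{eq_uniform}) shows that $\lambda_p^+-\fa_p$ and $\fa_{p+1}-\lambda_{p+1}^-$ are $\OO\big(\exp(-\frac43(\cc-\fa_{p+1})^{\frac32})\big)$. By convexity of $s\mapsto s^{\frac32}$, this exponential is at most $\varepsilon_{p+1}$.

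\noindent If $c_p\leq\cc<c_{p+1}$, then (\ref{eq_loc}) gives $\frac23<\zeta(\fa_{p+1})/\zeta(\cc)<\frac52$, hence $\frac34\cc<\fa_{p+1}<2\cc$ and $\varepsilon_{p+1}\geq\exp(\frac16\cc^{\frac32})$. Also $\gamma_p\leq\cc$ by (\ref{eq_DN}) and (\ref{eq_free}). Therefore $|\gamma_p-(\fa_{p+1}-\fa_p)|\leq2\cc=\OO(\varepsilon_{p+1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_density}]
The first estimate follows from (\ref{eq_uniform}), (\ref{eq_kappa}) and (\ref{eq_slope}). On $[\fa_q,c_q]$, the function $\Phi_q$ increases by $\frac\pi6$. By (\ref{eq_slope}), this interval has length $\OO(1)$ and $\Phi_q'=\OO(\Phi_q'(\fa_q))$ on it, so that $\kappa_q=\OO(c_q-\fa_q)$. For $q\leq k_0$, (\ref{eq_uniform}) then gives
\[
\delta_q\leq C(c_q-\fa_q)\,\ex^{\fa_q-\cc}\leq C\int_{\fa_q}^{c_q}\ex^{s-\cc}\,\dd s .
\]
The intervals of integration are disjoint and contained in $[0,\cc]$, so the sum over $q\leq k_0$ is at most $C$.
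\end{proof}

\section{Conclusion}

\noindent The results of \cite{BL} on the range of the potential can all be read from equation (\ref{eq_edge}).
\begin{enumerate}
\item Its right side equals $\pm\frac\pi6$ at the top of the barrier. This gives the thresholds $c_p$ and $\tilde c_p$, hence the number of bands.
\item Its right side stays in $[-\frac\pi6,\frac\pi6]$. This confines the band of index $p$ to $[\tilde c_{p-1},c_p]$ and gives the explicit bounds on the widths.
\item Its right side is exponentially small far below the top. This gives the semiclassical widths, whose prefactor is the inverse of the slope of $\Phi_p$ at $\fa_p$.
\end{enumerate}

\noindent We have not considered the wells of the form $W(|x|)$, with $W'(0)\neq0$, proposed in the conclusion of \cite{BL}. The reduction (\ref{eq_DN}) holds for them. It would be interesting to find a substitute for (\ref{eq_integral}), and hence for Lemma \ref{lem_phase}, in that setting.

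\begin{thebibliography}{99}

\bibitem{BL} H. Boumaza and O. Lafitte, \emph{The band spectrum of the periodic Airy-Schr\"odinger operator on the real line}, arXiv:1607.02390; J. Differential Equations \textbf{264} (2018), 455--505. Statements and their numbers are quoted from the arXiv text.

\bibitem{BL2} H. Boumaza and O. Lafitte, \emph{Multiple wells Airy-Schr\"odinger operator and integrated density of states of the periodic Airy-Schr\"odinger operator}, arXiv:2003.03077.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal., doi:10.1137/24M1642032; arXiv:2402.06956.

\bibitem{H} E. M. Harrell, \emph{The band-structure of a one-dimensional, periodic system in a scaling limit}, Ann. Physics \textbf{119} (1979), 351--369.

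\bibitem{Ho} D. E. Horsley, \emph{Bessel phase functions: calculation and application}, Numer. Math. \textbf{136} (2017), 679--702.

\bibitem{Mi} W. E. Milne, \emph{The numerical determination of characteristic numbers}, Phys. Rev. \textbf{35} (1930), 863--867.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010; online at dlmf.nist.gov.

\bibitem{RS4} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{SS} U. P. Sukhatme and M. N. Sergeenko, \emph{Semiclassical approximation for periodic potentials}, arXiv:quant-ph/9911026.

\bibitem{Th} K.-E. Thylwe, \emph{Quantum transmission for embedded, locally periodic potentials -- amplitude-phase approaches}, arXiv:2005.11695.

\end{thebibliography}

\end{document}
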